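\documentclass[leqno]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ul}{\underline}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}

\begin{document}

\title{\textbf{\Large The exact order of strong approximation for time-changed stochastic differential equations with coefficients rough in time}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order of strong uniform convergence of the Euler--Maruyama scheme of Jin and Kobayashi (2019) for $\dd X_t=F(t,X_t)\,\dd E_t+G(t,X_t)\,\dd B_{E_t}$, where $E$ is the inverse of an arbitrary strictly increasing subordinator. For coefficients that are Lipschitz in space and H\"older in time with exponents $\theta_F$ and $\theta_G$, the worst-case order is exactly $\min(1/2,\theta_G/\beta,\gamma(\theta_F))$. Here $\beta$ is the Blumenthal--Getoor index, and $\gamma$ is an explicit index that measures resonance between the subordinator and the grid. If the Laplace exponent varies regularly with index in $(0,1)$, the drift need only be measurable in time, and we find the worst-case error up to constants. In the stable case it is $\sqrt{\delta\log(1/\delta)}+\delta^{\theta_G/\beta}$ for step size $\delta$, and no method using the same Brownian increments does better.
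\vspace{3mm}

\noindent\textit{Key words:} Euler--Maruyama scheme, optimal order, inverse subordinator, time-changed Brownian motion, measurable drift, Feynman--Kac estimate.\vspace{3mm}

\noindent\textit{2020 Mathematics Subject Classification:} 65C30, 60H10, 60G51.
\end{abstract}

\section{Introduction}

Let $D$ be a strictly increasing subordinator with Laplace exponent $\psi$, let $E$ be its inverse, and let $B$ be an independent Brownian motion. The process $B\circ E$ stands still during the intervals that $D$ jumps over, which makes it a standard model of subdiffusion. Forces and volatilities that vary in physical time lead to the stochastic differential equation (SDE)
\begin{equation}\label{SDE}
X_t=x_0+\int_0^tF(s,X_s)\,\dd E_s+\int_0^tG(s,X_s)\,\dd B_{E_s},\qquad t\in[0,T].
\end{equation}

Building on \cite{JumK,Mag}, Jin and Kobayashi \cite{JK} analyzed the Euler--Maruyama scheme for \eqref{SDE} on the random grid $(D_{n\delta})_{n\ge0}$. Their coefficients are Lipschitz in $x$ and H\"older in $t$, with exponents $\theta_F$ and $\theta_G$. Their Theorem 7 gives strong uniform convergence with order $\min(\theta_F,\theta_G,1/2-\varepsilon)$, provided that $\psi$ varies regularly with index in $(1/2,1)$ or the noise is additive.

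Later work has covered superlinear coefficients \cite{LLT,LWZ} and deterministic grids \cite{BJK,Zuo}. Two recent papers are closest to ours. Bio\v{c}i\'c, Jin and Kobayashi \cite{BJK} use exponential tilting to handle a much wider class of subordinators, including all stable ones, and prove that their orders on deterministic grids cannot be improved in general. Guo, Liu and Zuo \cite{GLZ} study a truncated scheme on the random grid for a more general equation. They obtain order $1/2$ for general subordinators when the coefficients are $1/2$-H\"older in time, and sharpened rates for rougher coefficients under a growth condition on $\psi$. Thus we do not claim as new the removal of the restriction on the index, or the observation that slow growth of $\psi$ improves the order. These works keep a H\"older condition in time on the drift.

In this paper we find the true order for each subordinator and each pair $(\theta_F,\theta_G)$. Write $\E[e^{i\xi D_s}]=e^{-s\Psi(\xi)}$ and set
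\begin{equation}\label{indices}
\beta=\limsup_{\lambda\to\infty}\frac{\log\psi(\lambda)}{\log\lambda},\qquad
\gamma(\theta)=\liminf_{\xi\to\infty}\frac{\theta\log\xi+\frac12\log(1+\re\Psi(\xi))}{\log(2+|\Psi(\xi)|)}.
\end{equation}
Theorem \ref{main} shows that the scheme has every order below
\begin{equation}\label{order}
\eta_*=\min\bigl(1/2,\ \theta_G/\beta,\ \gamma(\theta_F)\bigr),
\end{equation}
and in general no order above it. The two coefficients enter very differently. For stable, tempered stable and gamma subordinators, the time regularity of $F$ is irrelevant: the optimal rate holds for drifts that are merely Borel in $t$. For instance, with a $0.8$-stable subordinator, $\theta_F=0.1$ and $\theta_G=0.4$, the bound in \cite{JK} is $\delta^{0.1}$, whereas the worst-case error is comparable to $\sqrt{\delta\log(1/\delta)}$.

For other subordinators $\theta_F$ does matter, because of a resonance. If $\delta|\im\Psi(\xi)|=2\pi$, the grid samples the oscillation $e^{i\xi D_s}$ at nearly the same phase for a time of order $1/\re\Psi(\xi)$, while the exact integral averages it out. This explains the form of $\gamma$. The main difficulty is to show that feedback through the state variable cannot amplify the effect, although $G$ may be degenerate. We use the fact that the spatial part of one Euler step, weighted by the square root of its Jacobian, is a contraction of $L^2$. This reduces the problem to an operator bound for $D$ alone, proved in Section \ref{sec2}. Section \ref{sec3} treats the SDE.

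Several ideas are borrowed. That Riemann sums along a Markov process converge for rough integrands is known from Ganychenko and Kulik \cite{GK} and Altmeyer and Chorowski \cite{AC}, and it underlies the analysis of Euler schemes with spatially irregular drift, as in \cite{BDG}. Controlling additive functionals by a Dirichlet form and a Feynman--Kac bound is the method of \cite{KV} and \cite[Appendix 1]{KL}. The Brownian bridge argument for the logarithmic lower bound is classical; see \cite{HMR}.

\section{Smoothing estimates for subordinators}\label{sec2}

Throughout, $D$ starts at $0$, is not killed, and satisfies
\[
\E[e^{-\lambda D_s}]=e^{-s\psi(\lambda)},\qquad \psi(\lambda)=a\lambda+\int_0^\infty(1-e^{-\lambda y})\,\nu(\dd y),\qquad \Psi(\xi)=\psi(-i\xi).
\]
Our only standing assumption is $\psi(\infty)=\infty$, that is, $a>0$ or $\nu(0,\infty)=\infty$. Then $D$ is strictly increasing and $E_t=\inf\{s:D_s>t\}$ is continuous. The number $\beta\in[0,1]$ in \eqref{indices} is the Blumenthal--Getoor index (equal to $1$ if $a>0$), and we put $\theta/0=\infty$. Since $1\wedge u\le2(1-e^{-u})$,
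\begin{equation}\label{elem}
\E[1\wedge\lambda D_s]\le2s\psi(\lambda),\quad \int(1\wedge\lambda y)\,\nu(\dd y)\le2\psi(\lambda),\quad |\Psi(\xi)|\le4\psi(|\xi|).
\end{equation}

The step size $\delta$ lies in $(0,1/2]$. Positive constants $C,c$ may change between lines and never depend on $\delta$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\|\cdot\|_{L^p}$ for norms under Lebesgue measure, and $\|f\|_{C^\theta}$ for the supremum norm $\|f\|_\infty$ plus the $\theta$-H\"older seminorm. With $D'$ an independent copy of $D$, define the commuting operators
\[
P_sf(t)=\E[f(t+D_s)],\quad Q_wf(t)=\E[f(t+D_w-D_w')],\quad \bar P_\delta=\frac1\delta\int_0^\delta P_s\,\dd s.
\]
The Fourier multipliers of $P_s$ and $Q_w$ are $e^{-s\Psi}$ and $e^{-2w\re\Psi}$. The mean error of one step of the Riemann sum for $\int f(D_s)\,\dd s$ is $\delta(\bar P_\delta-I)f$. The main result of this section controls that function when it is used as a potential.

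\begin{theorem}\label{thm_op}
Let $\theta\in(0,1]$ and $\eta\in(0,1/2]$ with $\eta<\gamma(\theta)$, and fix a compact interval. There is a constant $C$ with the following property. If $f:\R\to\R$ is supported in that interval, $\|f\|_{C^\theta}\le1$, and $v=(\bar P_\delta-I)f$, then
\[
\|e^{b\delta v}P_\delta g\|_{L^2}\le\exp\bigl(C\delta(1+b^2\delta^{2\eta})\bigr)\|g\|_{L^2}
\]
for all $b\in\R$, all $\delta\in(0,1/2]$ and all real $g\in L^2(\R)$.
\end{theorem}

We first turn the definition of $\gamma$ into a bound in the supremum norm. We use the Landau--Kolmogorov inequality on the half-line (see \cite{KZ}): for $k\ge2$ and $h\in C^k[0,\infty)$ with $h$ and $h^{(k)}$ bounded,
\begin{equation}\label{LK}
\|h'\|_\infty\le C_k\|h\|_\infty^{1-1/k}\|h^{(k)}\|_\infty^{1/k}.
\end{equation}

\begin{lemma}\label{lem_smooth}
In the setting of Theorem \ref{thm_op}, there are $\kappa\in(0,1)$ and $C$, independent of $f$, such that $\|(P_s-I)Q_wf\|_\infty\le Cs^\eta w^{-\kappa/2}$ for all $s>0$ and $w\in(0,1]$.
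\end{lemma}

\begin{proof}
Choose $\eta'\in(\eta,\gamma(\theta))$ and put $\kappa=\eta/\eta'$. By \eqref{indices}, $|\Psi(\xi)|^{\eta'}\le\xi^\theta(1+\re\Psi(\xi))^{1/2}$ for large $\xi$. Hence
\begin{equation}\label{symbol}
|\Psi(\xi)|^\eta\le C(1+|\xi|)^{\kappa\theta}(1+\re\Psi(\xi))^{\kappa/2},\qquad\xi\in\R.
\end{equation}
Let $\chi$ be a real Schwartz function with integral $1$ and with $\hat\chi$ supported in $[-1,1]$. Put $\chi_j=2^j\chi(2^j\cdot)$, $f_0=\chi_0*f$ and $f_j=(\chi_j-\chi_{j-1})*f$ for $j\ge1$. Then $f=\sum_jf_j$ uniformly, and $\hat f_j$ is supported in $[-2^j,2^j]$. Since $f$ is H\"older with compact support, $\|f_j\|_\infty+\|f_j\|_{L^1}\le C2^{-j\theta}$. Thus $\|\hat f_j\|_{L^1}\le C2^{j-j\theta}$.

Fix $t$ and consider, for $s\ge0$,
\[
h(s)=P_sQ_wf_j(t)=\frac1{2\pi}\int e^{it\xi-s\Psi(\xi)-2w\re\Psi(\xi)}\hat f_j(\xi)\,\dd\xi.
\]
The first expression gives $\|h\|_\infty\le C2^{-j\theta}$. For $q>0$ we have $(1+x)^qe^{-2wx}\le C_qw^{-q}$ for all $x\ge0$. So the second expression and \eqref{symbol} give
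\[
\|h^{(k)}\|_\infty\le C_k2^{j-j\theta}\bigl(2^{j\kappa\theta}w^{-\kappa/2}\bigr)^{k/\eta}.
\]
By \eqref{LK}, $\|h'\|_\infty\le C_k2^{j/k-j\theta}(2^{j\kappa\theta}w^{-\kappa/2})^{1/\eta}$. Therefore
\[
|h(s)-h(0)|\le(2\|h\|_\infty)^{1-\eta}(s\|h'\|_\infty)^\eta\le C_ks^\eta w^{-\kappa/2}\,2^{-j((1-\kappa)\theta-\eta/k)}.
\]
Choose $k$ with $\eta/k<(1-\kappa)\theta$ and sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_op}]
For real $\varphi\in L^2(\R)$ put
\[
\mathcal E(\varphi)=\delta^{-1}\langle\varphi,(I-Q_\delta)\varphi\rangle=\delta^{-1}\bigl(\|\varphi\|_{L^2}^2-\|P_\delta\varphi\|_{L^2}^2\bigr).
\]
Let $\|\varphi\|_{L^2}\le1$ and $w\ge\delta$. Since $1-e^{-2wx}\le(w/\delta)(1-e^{-2\delta x})$ for $x\ge0$, Plancherel's theorem gives $\langle\varphi,(I-Q_w)\varphi\rangle\le w\mathcal E(\varphi)$. By the Cauchy--Schwarz inequality,
\begin{align*}
\|(I-Q_w)(\varphi^2)\|_{L^1}&\le2\bigl(\E\|\varphi-\varphi(\cdot+D_w-D_w')\|_{L^2}^2\bigr)^{1/2}\\
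&=2\bigl(2\langle\varphi,(I-Q_w)\varphi\rangle\bigr)^{1/2}\le\sqrt{8w\mathcal E(\varphi)}.
\end{align*}
Let $w_i=2^i\delta$ and choose $i_0$ with $w_{i_0}\in(1/2,1]$. Then
\[
v=(I-Q_\delta)v+\sum_{0\le i<i_0}(I-Q_{w_i})Q_{w_i}v+Q_{w_{i_0}}v.
\]
We have $\|v\|_\infty\le2$, and $\|Q_wv\|_\infty\le C\delta^\eta w^{-\kappa/2}$ by Lemma \ref{lem_smooth}. Since $Q_w$ is symmetric, $\kappa<1$ and $\eta\le1/2$,
\begin{equation}\label{form}
\begin{split}
\Bigl|\int v\varphi^2\Bigr|&\le C\Bigl(\delta^{1/2}+\delta^\eta\sum_{i<i_0}w_i^{(1-\kappa)/2}\Bigr)\mathcal E(\varphi)^{1/2}+C\delta^\eta\\
&\le C\delta^\eta\bigl(1+\mathcal E(\varphi)^{1/2}\bigr).
\end{split}
\end{equation}

Now let $\|g\|_{L^2}=1$ and $\varphi=P_\delta g$. Then $\|\varphi\|_{L^2}^2=1-\delta\mathcal E(g)$, and $\mathcal E(\varphi)\le\mathcal E(g)$ by Plancherel's theorem. If $|b|\delta\le1$, then $e^{2b\delta v}\le1+2b\delta v+Cb^2\delta^2$, so \eqref{form} and Young's inequality give
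\begin{align*}
\|e^{b\delta v}\varphi\|_{L^2}^2&\le1-\delta\mathcal E(g)+C|b|\delta^{1+\eta}\bigl(1+\mathcal E(g)^{1/2}\bigr)+Cb^2\delta^2\\
&\le1+C\delta(1+b^2\delta^{2\eta}).
\end{align*}
If $|b|\delta>1$, it suffices to note that $|b\delta v|\le2b^2\delta^2\le2b^2\delta^{1+2\eta}$.
\end{proof}

To treat measurable drifts, let $\mu_w$ be the law of $D_w$ and consider the condition
\begin{equation}\label{H}
\|\mu_{w+s}-\mu_w\|_{\rm TV}\le Cs/w\qquad\text{for all } s>0,\ w\in(0,1].\tag{H}
\end{equation}
This is a form of the holomorphy condition of Carasso and Kato \cite{CK}. We include its verification in the main examples for completeness; gradient estimates of the kind used below are found in \cite{SSW}.

\begin{proposition}\label{prop_H}
\begin{enumerate}[(1)]
\item Condition \eqref{H} holds if $\psi$ varies regularly at $\infty$ with index $\beta\in(0,1)$, and also if $\psi(\lambda)=\log(1+\lambda)$.
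\item Under \eqref{H}, $\bar P_\delta-I=(I-P_\delta)U_\delta+R_\delta$, where $U_\delta$ and $R_\delta$ are convolutions with signed measures of total variation at most $C$ and $C\delta^2$, respectively.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The left side of \eqref{H} is nonincreasing in $w$, so it suffices to treat small $w$. In the regularly varying case $a=0$, and the Tauberian and monotone density theorems \cite[Section 1.7]{BGT} give $\nu(y,\infty)\sim\psi(1/y)/\Gamma(1-\beta)$ as $y\downarrow0$. Hence $\nu(y/2,y]\ge c\psi(1/y)$ for small $y$.

Define $r$ by $w\psi(1/r)=1$. Let $Z$ be $1/r$ times the sum of the jumps of $D$ of size at most $r$ up to time $w$, and let $\phi$ be its characteristic function. For $\xi\ge1$, Potter's bound \cite[Theorem 1.5.6]{BGT} gives
\[
-\log|\phi(\xi)|\ge cw\,\nu\bigl(r/(2\xi),r/\xi\bigr]\ge c\,\psi(\xi/r)/\psi(1/r)\ge c\xi^{\beta/2}.
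\]
Also $|\phi'|\le2|\phi|$ by \eqref{elem}. By Plancherel's theorem, $Z$ has a smooth density $q$ with $\|q'\|_{L^1}\le C\|(1+|y|)q'(y)\|_{L^2}\le C$, uniformly in small $w$. The larger jumps are independent of $Z$, so translating $\mu_w$ by $y>0$ changes it by at most $C(1\wedge y/r)$ in total variation. By \eqref{elem},
\[
\|\mu_{w+s}-\mu_w\|_{\rm TV}\le C\E[1\wedge D_s/r]\le Cs/w.
\]

For the gamma density $q_w(y)=y^{w-1}e^{-y}/\Gamma(w)$, we have $\partial_wq_w=(\log y-\E\log D_w)q_w$. Thus $\|\partial_wq_w\|_{L^1}^2\le\operatorname{Var}(\log D_w)=\sum_{k\ge0}(w+k)^{-2}$, which gives \eqref{H}.

(2) Put
\[
\Gamma_\delta=\bar P_\delta-\tfrac12(I+P_\delta)=-\frac1{2\delta}\int_0^\delta(I-P_s)(I-P_{\delta-s})\,\dd s,\qquad n=\lfloor1/\delta\rfloor.
\]
For $1\le k\le n$, attach $P_{k\delta/2}$ to each of the two factors and apply \eqref{H}. This shows that the kernel of $\Gamma_\delta P_{k\delta}$ has total variation at most $Ck^{-2}$. Now take $U_\delta=-\frac12I+\sum_{k=0}^{n-1}\Gamma_\delta P_{k\delta}$ and $R_\delta=\Gamma_\delta P_{n\delta}$.
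\end{proof}

The contribution of the noise to the error will be expressed through
\[
\ell(\delta)=\sqrt{\delta\log(1/\delta)},\qquad\omega_\theta(\delta)=\bigl(\E[(1\wedge D_\delta)^{2\theta}]\bigr)^{1/2}.
\]

\begin{proposition}\label{prop_ind}
Let $\theta\in(0,1]$.
\begin{enumerate}[(1)]
\item If $\theta\ge1/2$, then $\omega_\theta(\delta)^2\le C\delta$. If $\theta<1/2$, then
\[
\omega_\theta(\delta)^2\asymp\int_1^\infty\bigl(1\wedge\delta\psi(\lambda)\bigr)\lambda^{-1-2\theta}\,\dd\lambda.
\]
Consequently $\omega_\theta(\delta)=O(\delta^\eta)$ for $0<\eta<\min(1/2,\theta/\beta)$. If $\theta/\beta<1/2$, this fails for every $\eta>\theta/\beta$.
\item $\gamma(\theta)\ge\theta/\beta$ and $\gamma(\theta)\ge\min(1/2,(2-\beta)\theta/\beta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The first claim follows from \eqref{elem}. The second follows by taking expectations in $(1\wedge y)^{2\theta}\asymp\int_1^\infty(1-e^{-\lambda y})\lambda^{-1-2\theta}\,\dd\lambda$ with $y=D_\delta$. For the consequences, use $1\wedge u\le u^{2\eta}$, and note that $\omega_\theta(1/\psi(\lambda))\ge c\lambda^{-\theta}$ for large $\lambda$.

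(2) The first bound follows from \eqref{elem}, and it implies the second if $\beta\in\{0,1\}$. Otherwise $a=0$, and we choose $\alpha\in(\beta,1)$. Split $\int\sin(\xi y)\,\nu(\dd y)$ at $r\le1$. By \eqref{elem}, the Cauchy--Schwarz inequality and $\sin^2u\le2(1-\cos u)$,
\[
|\im\Psi(\xi)|\le C\xi r^{1-\alpha}+Cr^{-\alpha/2}(\re\Psi(\xi))^{1/2}.
\]
For $\xi\ge1$, the choice $r=\xi^{-2/(2-\alpha)}$ gives $|\Psi(\xi)|\le C\xi^{\alpha/(2-\alpha)}(1+\re\Psi(\xi))$. Insert this in \eqref{indices} and let $\alpha\downarrow\beta$.
\end{proof}

\begin{example}\label{ex}
(1) Suppose $\psi(\lambda)\sim c\lambda^\beta$ with $\beta\in(0,1)$, as for stable and tempered stable subordinators and their finite mixtures. Then \eqref{H} holds and $\ell(\delta)+\omega_\theta(\delta)\asymp\ell(\delta)+\delta^{\theta/\beta}$.

(2) If $\psi(\lambda)=a\lambda+\lambda^\alpha$ with $a>0$ and $\alpha\in(0,1)$, then $|\Psi(\xi)|\asymp\xi$ and $\re\Psi(\xi)\asymp\xi^\alpha$ for $\xi\ge1$. So $\beta=1$ and $\gamma(\theta)=\theta+\alpha/2$.

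(3) Given $\beta\in(0,1]$, let $a=0$ and let $\nu$ have mass $k^{-2}r_k^{-\beta}$ at $r_k=2^{-k!}$, $k\ge1$. The index is $\beta$, since $\psi(\lambda)\le C\lambda^\beta$ and $\psi(1/r_k)\ge ck^{-2}r_k^{-\beta}$. Take $\xi=r_k^{\beta/2-1}$. The atoms $r_j$ with $j<k$ have total mass at most $2r_k^{-1/k}$. Those with $j\ge k$ contribute at most $1$ to $\re\Psi(\xi)$ and at least $\frac12k^{-2}r_k^{-\beta/2}$ to $-\im\Psi(\xi)$. Hence $\gamma(\theta)\le(2-\beta)\theta/\beta$ for every $\theta$.
\end{example}

\section{Approximation of SDEs with coefficients rough in time}\label{sec3}

Let $B$ be an $m$-dimensional Brownian motion independent of $D$, and let $(\F_s)$ be the augmented filtration of $(D,B)$. Fix $T>0$ and $x_0\in\R^d$. For Borel functions $F:[0,T]\times\R^d\to\R^d$ and $G:[0,T]\times\R^d\to\R^{d\times m}$, we consider the conditions of \cite{JK}, with $K\ge1$ and $\theta_F,\theta_G\in(0,1]$:
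\begin{align}
&|F(t,x)-F(t,y)|+|G(t,x)-G(t,y)|\le K|x-y|,\label{C1}\\
&|F(t,x)|+|G(t,x)|\le K(1+|x|),\label{C2}\\
&|F(s,x)-F(t,x)|\le K(1+|x|)|s-t|^{\theta_F},\label{C3}\\
&|G(s,x)-G(t,x)|\le K(1+|x|)|s-t|^{\theta_G}.\label{C4}
\end{align}
Under \eqref{C1} and \eqref{C2}, SDE \eqref{SDE} has a unique $(\F_{E_t})$-adapted solution $X$; see \cite{JK,Kob}. Put $\tau_n=D_{n\delta}$ and $\Delta B_n=B_{(n+1)\delta}-B_{n\delta}$. The scheme of \cite{JK} is given by $y_0=x_0$ and
\begin{equation}\label{scheme}
y_{n+1}=y_n+F(\tau_n,y_n)\delta+G(\tau_n,y_n)\Delta B_n,\qquad X^\delta_t=y_n\ \text{ for }t\in[\tau_n,\tau_{n+1}).
\end{equation}
It has \textit{order} $\eta$ if $\E[\sup_{t\le T}|X_t-X_t^\delta|]=O(\delta^\eta)$ as $\delta\downarrow0$. Let $\mathcal G_\delta$ be the $\sigma$-field generated by $(\Delta B_n)_{n\ge0}$ and the whole path of $D$. The main theorem is as follows.

\begin{theorem}\label{main}
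Let $D$ be any strictly increasing subordinator and let $p\in[1,\infty)$.
\begin{enumerate}[(1)]
\item Under \eqref{C1}--\eqref{C4}, for every $\eta\in(0,\gamma(\theta_F))$,
\[
\Bigl\|\sup_{t\le T}|X_t-X_t^\delta|\Bigr\|_p\le C\bigl(\ell(\delta)+\omega_{\theta_G}(\delta)+\delta^\eta\bigr).
\]
\item Under \eqref{H}, \eqref{C1}, \eqref{C2} and \eqref{C4}, with no continuity of $F$ in $t$,
\[
\Bigl\|\sup_{t\le T}|X_t-X_t^\delta|\Bigr\|_p\le C\bigl(\ell(\delta)+\omega_{\theta_G}(\delta)\bigr).
\]
\item Let $d=m=1$ and $F=0$. For all sufficiently small $\delta$ there is $G=G(t)$ with $\|G\|_{C^{\theta_G}}\le1$ such that every $\mathcal G_\delta$-measurable c\`adl\`ag process $\hat X$ satisfies
\[
\E\Bigl[\sup_{t\le T}|X_t-\hat X_t|\Bigr]\ge c\bigl(\ell(\delta)+\omega_{\theta_G}(\delta)\bigr).
\]
\item Let $\eta_*$ be as in \eqref{order}. Under \eqref{C1}--\eqref{C4}, the scheme has every order $\eta<\eta_*$. There is a single pair of scalar coefficients $F(t),G(t)$ satisfying these conditions for which it has no order $\eta>\eta_*$.
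\end{enumerate}
The constants in (1) and (2) depend on $F,G$ only through $K$, the H\"older exponents and the dimensions.
\end{theorem}

Combining the theorem with Proposition \ref{prop_ind} and Example \ref{ex} gives the following.

\begin{corollary}\label{cor}
\begin{enumerate}[(1)]
\item If $\psi(\lambda)\sim c\lambda^\beta$ with $\beta\in(0,1)$, the worst-case error under \eqref{C1}, \eqref{C2} and \eqref{C4} is comparable to $\sqrt{\delta\log(1/\delta)}+\delta^{\theta_G/\beta}$ as $\delta\downarrow0$.
\item If $\psi(\lambda)=a\lambda+\lambda^\alpha$ with $a>0$ and $\alpha\in(0,1)$, then $\eta_*=\min(1/2,\theta_G,\theta_F+\alpha/2)$.
\item Every $D$ of index $\beta$ satisfies $\eta_*\ge\min(1/2,\theta_G/\beta,(2-\beta)\theta_F/\beta)$. For each $\beta\in[0,1]$, equality holds for some driftless $D$.
\end{enumerate}
\end{corollary}

To prepare the proof, extend the coefficients to $t\in\R$ by
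\[
F(t,x)=(1-|t-\bar t|)^+F(\bar t,x),\qquad G(t,x)=G(\bar t,x),\qquad\bar t=(t\vee0)\wedge T.
\]
This preserves each of \eqref{C1}--\eqref{C4} after enlarging $K$, and $F(\cdot,x)$ is supported in $[-1,T+1]$. With $\ul s=\delta\lfloor s/\delta\rfloor$, define $Y$ and $Y^\delta$ on $[0,\infty)$ by
\begin{align*}
Y_s&=x_0+\int_0^sF(D_r,Y_r)\,\dd r+\int_0^sG(D_r,Y_r)\,\dd B_r,\\
Y^\delta_s&=x_0+\int_0^sF(D_{\ul r},Y^\delta_{\ul r})\,\dd r+\int_0^sG(D_{\ul r},Y^\delta_{\ul r})\,\dd B_r.
\end{align*}
In the first equation $D_r$ may be replaced by $D_{r-}$. Since $E$ is continuous, the change-of-variable formula \cite[Theorem 3.1]{Kob} shows that $Y\circ E$ satisfies \eqref{SDE} with $D_{E_s-}$ as the time argument of the coefficients. Outside the countably many closed intervals on which $E$ is constant, $D_{E_s-}=s$. Hence $X=Y\circ E$ by uniqueness. Also $Y^\delta_{n\delta}=y_n$, and $D$ a.s.\ has no jump at a time $n\delta$. Therefore
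\begin{equation}\label{dual}
\sup_{t\le T}|X_t-X_t^\delta|=\sup_{s\le E_T}|Y_s-Y^\delta_{\ul s}|.
\end{equation}
As noted in \cite{JK}, $Y$ is not independent of $E$. We will not need it to be. Write $Z^*_s=\sup_{r\le s}|Z_r|$.

\begin{lemma}\label{lem_gron}
Let $Z_s=R_s+\int_0^sb_r\,\dd r+\int_0^s\sigma_r\,\dd B_r$, where $R$ is continuous and adapted, $b$ and $\sigma$ are progressive, and $|b_r|+|\sigma_r|\le2KZ_r^*$. For $p\ge2$ and $S\in\mathbb N$ we have $\|Z_S^*\|_p\le Ce^{CS}\|R_S^*\|_p$, with $C$ depending only on $p$, $K$ and the dimensions.
\end{lemma}

\begin{proof}
By stopping, we may assume $\|Z_S^*\|_p<\infty$. For $s+h\le S$, the Burkholder--Davis--Gundy (BDG) inequality gives
\[
\|Z^*_{s+h}\|_p\le\|Z_s^*\|_p+2\|R_S^*\|_p+C(h+\sqrt h)\|Z^*_{s+h}\|_p.
\]
Take $1/h\in\mathbb N$ with $C(h+\sqrt h)\le1/2$, and iterate $S/h$ times from $Z_0=R_0$.
\end{proof}

For random variables $W$ depending on $\delta$ and $S\in\mathbb N$, write $W\preceq\rho(\delta)$ if for each $p$ there is $C$ such that $\|W\|_p\le Ce^{CS}\rho(\delta)$ for all $\delta$ and $S$. This relation respects sums and, by H\"older's inequality, products. Constants never depend on $S$. Put $n_S=\lfloor S/\delta\rfloor$ and $\Lambda=1+(Y^\delta)_S^*$. Lemma \ref{lem_gron}, applied to $(1,Y^\delta)$, gives $\Lambda\preceq1$. The inequalities of Minkowski and BDG then give
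\begin{equation}\label{basic}
\delta\sum_{k<n_S}|y_{k+1}-y_k|\preceq\sqrt\delta,\qquad\max_{n\le n_S}\Bigl|\sum_{k<n}d_k\Bigr|\preceq\sqrt\delta,
\end{equation}
for any martingale differences $d_k$ with $|d_k|\le C\delta\Lambda$.

The operators of Section \ref{sec2} will act on the variable $t$. Set
\[
V=(\bar P_\delta-I)F,\qquad H_n=\delta\sum_{k<n}V(\tau_k,y_k),\qquad H^*=\max_{n\le n_S}|H_n|.
\]
The next lemma reduces both upper bounds to an estimate of $H^*$.

\begin{lemma}\label{lem_red}
Assume \eqref{C1}, \eqref{C2} and \eqref{C4}. If $H^*\preceq\rho(\delta)$, then for every $p$,
\[
\Bigl\|\sup_{t\le T}|X_t-X^\delta_t|\Bigr\|_p\le C\bigl(\ell(\delta)+\omega_{\theta_G}(\delta)+\rho(\delta)\bigr).
\]
\end{lemma}

\begin{proof}
Write $\omega=\omega_{\theta_G}(\delta)$. Gaussian tails and a union bound give $\sup_{s\le S}|B_s-B_{\ul s}|\preceq\ell(\delta)$, so
\begin{equation}\label{mod}
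\sup_{s\le S}|Y_s^\delta-Y^\delta_{\ul s}|\preceq\ell(\delta).
\end{equation}
Apply Lemma \ref{lem_gron} to $Z=Y-Y^\delta$, with $b_r=F(D_r,Y_r)-F(D_r,Y_r^\delta)$ and $\sigma_r=G(D_r,Y_r)-G(D_r,Y_r^\delta)$. Then $R=R'+M+A$, where
\begin{align*}
R'_s&=\int_0^s\bigl(F(D_r,Y_r^\delta)-F(D_r,Y_{\ul r}^\delta)\bigr)\dd r+\int_0^s\bigl(G(D_r,Y_r^\delta)-G(D_r,Y_{\ul r}^\delta)\bigr)\dd B_r,\\
M_s&=\int_0^s\bigl(G(D_r,Y_{\ul r}^\delta)-G(D_{\ul r},Y_{\ul r}^\delta)\bigr)\dd B_r,\\
A_s&=\int_0^s\bigl(F(D_r,Y_{\ul r}^\delta)-F(D_{\ul r},Y_{\ul r}^\delta)\bigr)\dd r.
\end{align*}
By \eqref{mod} and the BDG inequality, $(R')_S^*\preceq\ell(\delta)$.

By \eqref{C2} and \eqref{C4}, the quadratic variation of $M$ at time $S$ is at most $C\Lambda^2\Sigma$, where
\[
\Sigma=\delta\sum_{k=0}^{n_S}\bigl(1\wedge(\tau_{k+1}-\tau_k)\bigr)^{2\theta_G}.
\]
The summands are independent and $e^u\le1+2u$ on $[0,1]$, so
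\begin{equation}\label{Sigma}
\E\bigl[e^{\Sigma/(\omega^2+\delta)}\bigr]\le(1+2\delta)^{n_S+1}\le e^{2S+1}.
\end{equation}
Thus $M_S^*\preceq\omega+\sqrt\delta$.

Next, $\E[A_{(k+1)\delta}-A_{k\delta}\mid\F_{k\delta}]=\delta V(\tau_k,y_k)$, and $A$ varies by at most $C\delta\Lambda$ within one step. Hence $A_S^*\preceq\sqrt\delta+\rho(\delta)$ by \eqref{basic}. Altogether,
\[
W_S:=\sup_{s\le S}|Y_s-Y^\delta_{\ul s}|\preceq\ell(\delta)+\omega+\rho(\delta).
\]
By \eqref{dual}, the norm to be estimated is at most $\sum_{S\ge1}\P(E_T>S-1)^{1/(2p)}\|W_S\|_{2p}$. For every $\lambda>0$,
\[
\P(E_T>s)\le\P(D_s\le T)\le e^{\lambda T-s\psi(\lambda)}.
\]
Since $\psi(\infty)=\infty$, we can choose $\lambda$ so large that this decay outweighs the factor $e^{CS}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
We will show that
\begin{equation}\label{goal}
H^*\preceq\delta^\eta\sqrt{\log(1/\delta)}\qquad\text{whenever }0<\eta\le1/2\text{ and }\eta<\gamma(\theta_F).
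\end{equation}
By Lemma \ref{lem_red} this suffices. Indeed, if $\gamma(\theta_F)>1/2$ we take $\eta=1/2$, and otherwise we absorb the logarithm by slightly increasing $\eta$.

We may assume that $F$ and $G$ are smooth in $x$. Mollification in $x$ preserves \eqref{C1}--\eqref{C4} with $2K$ in place of $K$, the corresponding $H_n$ converge pathwise, and Fatou's lemma applies. Since $H^*\le CS\Lambda$, we may also assume $\delta\le1/(2K)$. We treat one coordinate of $V$ and $H_n$ at a time, without changing notation.

\textit{Step 1: spreading out the initial point.} Let $\varepsilon=\delta^{1/\min(\theta_F,\theta_G)}$. Let $(\tilde\tau_0,\tilde y_0)$ be uniformly distributed on the cube $\mathcal Q=(0,x_0)+[0,\varepsilon]^{1+d}$, independent of $(D,B)$, and add it to $\F_0$. Put $\tilde\tau_k=\tilde\tau_0+\tau_k$, and let $\tilde y_k$ follow the recursion \eqref{scheme} with $\tilde\tau_k$ in place of $\tau_k$.

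A time shift of at most $\varepsilon$ changes each coefficient by at most $K\delta(1+|x|)$. Lemma \ref{lem_gron}, applied to the difference of the two continuous interpolations, therefore gives $\max_{k\le n_S}|\tilde y_k-y_k|\preceq\delta$. In particular $\tilde\Lambda:=1+\max_{k\le n_S}|\tilde y_k|\preceq1$. Define
\[
\tilde H_n=\delta\sum_{k<n}V(\tilde\tau_k,\tilde y_{k+1}).
\]
The function $V$ satisfies the bounds imposed on $F$ in \eqref{C1}--\eqref{C3}, with constant $2K$. So \eqref{basic} gives $\max_{n\le n_S}|H_n-\tilde H_n|\preceq\sqrt\delta$, and it remains to estimate $\tilde H$.

\textit{Step 2: the Jacobian weight.} Put $\Phi_z(t,x)=x+F(t,x)\delta+G(t,x)z$. If $|z|\le1/(2K)$, then $\Phi_z(t,\cdot)$ differs from the identity by a smooth $\frac12$-Lipschitz map. It is therefore a diffeomorphism of $\R^d$, with Jacobian determinant $j_z(t,x)>0$. For all other $z$ put $j_z=0$. Define
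\[
\mathcal Kg(t,x)=\E\bigl[j_{B_\delta}(t,x)^{1/2}\,g(t,\Phi_{B_\delta}(t,x))\bigr].
\]
For each value of $B_\delta$, the operator inside the expectation is either zero or an isometry of $L^2(\R^{1+d})$. Hence $\mathcal K$ is a contraction of that space.

For matrices $N$ of norm at most $1/2$ we have $\det(I+N)^{-1/2}\le1-\frac12\operatorname{tr}N+C|N|^2$. Apply this with $N=\nabla_x\Phi_z-I$. The term linear in $z$ has mean zero under the symmetrically truncated Gaussian law, so $\E[j_{B_\delta}(t,x)^{-1/2};\,j_{B_\delta}(t,x)>0]\le1+C\delta$. With $J_n=\prod_{k<n}j_{\Delta B_k}(\tilde\tau_k,\tilde y_k)$, successive conditioning gives
\begin{equation}\label{jac}
\E[J_n^{-1/2};\,J_n>0]\le e^{CS},\qquad n\le n_S.
\end{equation}

\textit{Step 3: an exponential estimate.} For $L\in\mathbb N$ and $n\le n_S$ let
\begin{gather*}
V_L(t,x)=\frac{V(t,x)}{2KL}\one_{\{1+|x|\le L\}},\qquad g_L(t,x)=\one_{\{0\le t\le T+1,\ |x|\le L\}},\\
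\Omega_{n,L}=\{J_n>0,\ \tilde\tau_n\le T+1,\ \tilde\Lambda\le L\}.
\end{gather*}
For each $x$, Theorem \ref{thm_op} applies to $v=V_L(\cdot,x)$. After integration in $x$, its bound holds for the operator $e^{b\delta V_L}P_\delta$ on $L^2(\R^{1+d})$. The increments of $D$ and $B$ are independent, so the Markov property of $(\tilde\tau_k,\tilde y_k)$ gives
\begin{align*}
\E\bigl[J_n^{1/2}e^{b\tilde H_n/(2KL)};\,\Omega_{n,L}\bigr]
&\le\E\bigl[J_n^{1/2}e^{b\delta\sum_{k<n}V_L(\tilde\tau_k,\tilde y_{k+1})}g_L(\tilde\tau_n,\tilde y_n)\bigr]\\
&=\frac1{|\mathcal Q|}\int_{\mathcal Q}\bigl(\mathcal Ke^{b\delta V_L}P_\delta\bigr)^ng_L\\
&\le|\mathcal Q|^{-1/2}\|g_L\|_{L^2}\exp\bigl(CS(1+b^2\delta^{2\eta})\bigr).
\end{align*}
Choose $b=\pm b_0$ with $b_0=\delta^{-\eta}\sqrt{\log(1/\delta)}$. The last expression is then at most $(L/\delta)^{CS}$. The Cauchy--Schwarz inequality and \eqref{jac} remove the weight:
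\[
\E\bigl[e^{\pm b_0\tilde H_n/(4KL)};\,\Omega_{n,L}\bigr]\le(L/\delta)^{CS}.
\]
Let $W_L=\max_{n\le n_S}|\tilde H_n|\one_{\Omega_{n,L}}$. Summing over $n$ and both signs gives $\E[e^{b_0W_L/(4KL)}]\le(L/\delta)^{CS}$. A nonnegative variable $\zeta$ with $\E[e^\zeta]\le e^u$ satisfies $\P(\zeta>u+r)\le e^{-r}$, and hence $\|\zeta\|_{2p}\le u+C_p$. Therefore
\begin{equation}\label{WL}
\|W_L\|_{2p}\le CSL\log(L/\delta)/b_0\le CSL^2\delta^\eta\sqrt{\log(1/\delta)}.
\end{equation}

\textit{Step 4: removing the localization.} Since $V(t,\cdot)=0$ for $t>T+1$, the sequence $\tilde H_n$ makes at most one further step after the last $n$ with $\tilde\tau_n\le T+1$. Thus
\[
\max_{n\le n_S}|\tilde H_n|\le C\delta\tilde\Lambda+CS\tilde\Lambda\one_{\{J_{n_S}=0\}}+\sum_{L\ge1}W_L\one_{\{L-1<\tilde\Lambda\le L\}}.
\]
We have $\P(J_{n_S}=0)\le n_S\P(|B_\delta|>1/(2K))$, so the first two terms are $\preceq\delta$. For the sum, use the Cauchy--Schwarz inequality, \eqref{WL}, and $\P(\tilde\Lambda>L-1)^{1/(2p)}\le L^{-4}\|1+\tilde\Lambda\|_{8p}^4$. This proves \eqref{goal}.
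\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Put $u=U_\delta F$. By Proposition \ref{prop_H}(2), $V=u-P_\delta u+R_\delta F$, where
\[
|u(t,x)|\le C(1+|x|),\quad|u(t,x)-u(t,y)|\le C|x-y|,\quad|R_\delta F(t,x)|\le C\delta^2(1+|x|).
\]
The last term contributes at most $CS\delta^2\Lambda$ to $H^*$. Write
\begin{align*}
(u-P_\delta u)(\tau_k,y_k)={}&\bigl[u(\tau_k,y_k)-u(\tau_{k+1},y_{k+1})\bigr]+\bigl[u(\tau_{k+1},y_{k+1})-u(\tau_{k+1},y_k)\bigr]\\
&+\bigl[u(\tau_{k+1},y_k)-P_\delta u(\tau_k,y_k)\bigr],
\end{align*}
multiply by $\delta$, and sum over $k<n$. The first bracket telescopes and contributes at most $C\delta\Lambda$. The second is bounded by $C|y_{k+1}-y_k|$. The third is a martingale difference bounded by $C\Lambda$. By \eqref{basic}, $H^*\preceq\sqrt\delta$, and Lemma \ref{lem_red} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Write $\theta=\theta_G$ and $\omega=\omega_\theta(\delta)$. Fix $s_0\in(0,1]$ with $\P(D_{s_0}\le T/2)\ge1/2$, and put $n=\lfloor s_0/\delta\rfloor$.

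Suppose first that $\omega\le\ell(\delta)$, and take $G\equiv1$. The variables $\zeta_k=B_{(k+1/2)\delta}-\frac12(B_{k\delta}+B_{(k+1)\delta})$ are i.i.d.\ $N(0,\delta/4)$ and independent of $\mathcal G_\delta$. On $\{D_{s_0}\le T/2\}$, for $k<n$, the error at time $D_{(k+1/2)\delta}$ equals $\zeta_k$ plus a $\mathcal G_\delta$-measurable term. By symmetry and convexity, such shifts cannot decrease the expected maximum modulus. The expected error is therefore at least $\frac12\E[\max_{k<n}|\zeta_k|]\ge c\ell(\delta)$.

Now suppose that $\omega>\ell(\delta)$. For small $\delta$ this forces $\theta<1/2$, by Proposition \ref{prop_ind}(1). Consider
\[
G(t)=c_\theta\sum_{j\ge0}2^{-j\theta}\cos(2^jt+\vartheta_j),
\]
where $c_\theta>0$ is chosen so that $\|G\|_{C^\theta}\le1$ for all phases $\vartheta_j$. For $|t-t'|\le1$, the average of $(G(t)-G(t'))^2$ over independent uniform phases is
\[
c_\theta^2\sum_{j\ge0}2^{-2j\theta}\bigl(1-\cos(2^j(t-t'))\bigr)\ge c|t-t'|^{2\theta}.
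\]
Given $D$, the variable $X_T-x_0$ is the Wiener integral of $s\mapsto G(D_s)\one_{\{s\le E_T\}}$. Given $\mathcal G_\delta$, it is Gaussian, and its variance is the squared $L^2$ distance from this function to the functions constant on grid cells. With $h=\min(1,T/2)$, that variance is at least
\[
W=\frac1\delta\sum_{k<n}\ \iint_{k\delta<r<s<(k+1)\delta}\bigl(G(D_s)-G(D_r)\bigr)^2\one_{\{D_r\le T/2,\ D_s-D_r\le h\}}\,\dd r\,\dd s.
\]
For $u\in[\delta/2,\delta]$, subadditivity of $y\mapsto(1\wedge y)^{2\theta}$ and \eqref{elem} give
\[
\E[D_u^{2\theta};\,D_u\le h]\ge\omega_\theta(\delta/2)^2-\P(D_\delta>h)\ge\omega^2/2-C\delta\ge\omega^2/4
\]
for small $\delta$. In each cell, the pairs with $s-r\ge\delta/2$ have area $\delta^2/8$. By independence of increments, the average of $\E[W]$ over the phases is at least $c\omega^2$. Fix phases for which $\E[W]\ge c\omega^2$.

Since $W\le\Sigma$ with $S=1$, \eqref{Sigma} gives $\|W\|_2\le C\omega^2$. By H\"older's inequality,
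\[
\E|X_T-\hat X_T|\ge\sqrt{2/\pi}\,\E[W^{1/2}]\ge\sqrt{2/\pi}\,(\E[W])^{3/2}/\|W\|_2\ge c\omega.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
The first assertion follows from part (1) and Proposition \ref{prop_ind}(1).

For scalar coefficients depending only on $t$, the error $e_\delta(F,G)=\E[\sup_{t\le T}|X_t-X_t^\delta|]$ is a seminorm on the Banach space $C^{\theta_F}[0,T]\times C^{\theta_G}[0,T]$. By part (1), its supremum $\|e_\delta\|$ over the unit ball is bounded in $\delta$. It suffices to show that
\begin{equation}\label{unb}
\limsup_{\delta\downarrow0}\delta^{-\eta}\|e_\delta\|=\infty\qquad\text{for every }\eta>\eta_*.
\end{equation}
Indeed, the uniform boundedness principle then shows that the pairs without order $\eta$ form a residual set, and we intersect these sets over rational $\eta>\eta_*$.

If $\eta_*=\min(1/2,\theta_G/\beta)$, then \eqref{unb} follows from part (3) and Proposition \ref{prop_ind}(1). Otherwise $\eta_*=\gamma(\theta_F)<1/2$. Choose $\eta'$ with $\eta_*<\eta'<\min(\eta,1/2)$, and a sequence $\xi\to\infty$ along which
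\begin{equation}\label{seq}
\xi^{\theta_F}(1+\rho)^{1/2}\le(2+|\Psi(\xi)|)^{\eta'},\qquad\rho:=\re\Psi(\xi).
\end{equation}
Along this sequence $|\Psi(\xi)|\to\infty$ and $1+\rho=o(|\Psi(\xi)|)$. Take the resonant step $\delta=2\pi/|\im\Psi(\xi)|$. Then
\[
\delta\sim2\pi/|\Psi(\xi)|,\qquad\delta(1+\rho)\to0,\qquad q:=e^{-\delta\Psi(\xi)}=e^{-\delta\rho}\in(0,1].
\]
Let $s_0\in(0,1]$ be a constant to be chosen. Put $n=\lfloor s_0/\delta\rfloor$, $s=n\delta$, $\zeta_k=e^{i\xi\tau_k}$, and
\[
\Xi=\delta\sum_{k<n}\zeta_k,\qquad\sigma^2=s\min(s,1/\rho).
\]
Keeping only the pairs with $\delta\rho|k-l|\le1$ gives
\[
\E|\Xi|^2=\delta^2\sum_{k,l<n}q^{|k-l|}\ge\sigma^2/e.
\]

We claim that $\|\Xi\|_4\le C\sigma$ with an absolute constant once $\delta\rho\le1$. If $s\rho\le1$, then $|\Xi|\le s=\sigma$. Otherwise use the identity
\[
(1-q)\Xi/\delta=1-\zeta_n+\sum_{k<n}(\zeta_{k+1}-q\zeta_k).
\]
The summands are martingale differences bounded by $2$, with conditional variance $1-q^2\le2\delta\rho$. By \cite[Theorem 21.1]{Bur}, the $L^4$ norm of a martingale is at most an absolute multiple of the sum of the $L^4$ norms of its conditional square function and of its largest increment. So the right side has $L^4$ norm at most $C\sqrt{s\rho}$. Since $1-q\ge\delta\rho/2$, the claim follows.

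The Paley--Zygmund inequality now gives $\P(|\Xi|\ge c_1\sigma)\ge c_1$ for an absolute constant $c_1>0$. Choose $s_0$ so that $\P(D_{s_0}>T)\le c_1/2$.

Take $G=0$ and the complex drift $F(t)=e^{i\xi t}$. On $\{\tau_n\le T\}$, the error at time $\tau_n$ is
\[
\int_0^se^{i\xi D_r}\,\dd r-\Xi=(\alpha-1)\Xi+\sum_{k<n}\Bigl(\int_{k\delta}^{(k+1)\delta}e^{i\xi D_r}\,\dd r-\alpha\delta\zeta_k\Bigr),\qquad\alpha=\frac{1-q}{\delta\Psi(\xi)}.
\]
Here $|\alpha|\le1/(2\pi)$. The summands are martingale differences bounded by $2\delta$, so their sum has $L^2$ norm at most $2\sqrt\delta$. The expected uniform error is therefore at least $c_1^2\sigma/4-2\sqrt\delta$. Since $\delta(1+\rho)\to0$, this is eventually at least $c(1+\rho)^{-1/2}$.

One of the real drifts $\cos(\xi t)$ and $\sin(\xi t)$ produces at least half of this error, and both have $C^{\theta_F}$ norm at most $3\xi^{\theta_F}$. By \eqref{seq},
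\[
\|e_\delta\|\ge c\,\xi^{-\theta_F}(1+\rho)^{-1/2}\ge c\delta^{\eta'}
\]
along our sequence of step sizes. This proves \eqref{unb}.
\end{proof}

\begin{remark}
(1) Theorem \ref{main}(2) does not extend to all regularly varying $\psi$ of index $1$ or $0$. For index $1$, see Corollary \ref{cor}(2). For index $0$, the scheme may fail to converge. Let $D_s=\sum_{k\ge1}2^{-k^2}N_k(s)$ with independent unit-rate Poisson processes $N_k$, so that $\psi(\lambda)\sim\sqrt{\log_2\lambda}$. For fixed $s$, a.s.\ $N_k(s)\le k$ for all large $k$. For such $k$, $N_k(s)$ is the remainder of $\lfloor2^{k^2}D_s\rfloor$ modulo $2^k$. The law of large numbers thus gives a Borel function $h$ such that $h(D_s)=s$ a.s.\ for every $s$. With $F(t)=\one_{\mathbb Q}(h(t))$ and $G=0$, we have $X\equiv x_0$, while $X_T^\delta\to x_0+E_T$ along rational $\delta$.

(2) The term $\gamma(\theta_F)$ is a defect of the scheme rather than of the problem. In the spirit of the randomized Euler method \cite{PM}, replace $F(\tau_n,y_n)$ in \eqref{scheme} by $F(\tau_n+\zeta_n,y_n)$. Here $F$ is the extended drift, and the $\zeta_n$ are i.i.d.\ with law $\delta^{-1}\int_0^\delta\mu_s\,\dd s$, independent of $(D,B)$. In the proof of Lemma \ref{lem_red}, $(A_{n\delta})$ then becomes a martingale for the filtration $\F_{n\delta}\vee\sigma(\zeta_k:k<n)$, and nothing else changes. So the modified scheme satisfies the bound of Theorem \ref{main}(2) without \eqref{H}. Independent randomness does not affect the proof of Theorem \ref{main}(3). Hence, for every $D$, the best worst-case error attainable from the Brownian increments $(\Delta B_n)$ is comparable to $\ell(\delta)+\omega_{\theta_G}(\delta)$.

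(3) Theorem \ref{main} gives the worst-case error of \eqref{scheme} up to constants under \eqref{H}, and also whenever $\gamma(\theta_F)>1/2$. The latter includes every subordinator with $\beta<2\theta_F$. In the remaining cases it gives the exact exponent, but we do not decide whether the endpoint order $\gamma(\theta_F)$ is itself attained.
\end{remark}

\end{document}
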